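# Gaps in generalized Zeckendorf decompositions of primes and polynomial values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bower, Insoft, Li, Miller and Tosteson found the distribution of the gaps, and of the longest gap, in the generalized Zeckendorf decomposition of a random integer. We prove these laws for primes, polynomial values and polynomial values at primes, for every Pisot recurrence. The counts of short gaps are jointly Gaussian, the counts of long gaps are Poisson, the two families are asymptotically independent, and all moments converge. For random integers this holds for every positive linear recurrence. For every such recurrence we also show that the longest gap of a prime $p$ is $\log_\lambda\log p+O(1)$ in probability, with exponential tails.

## 1. Introduction

Fix integers $c_1,\dots,c_L\ge0$ with $c_1c_L>0$, excluding $L=c_1=1$. Put $G_1=1$ and
$$G_{i+1}=c_1G_i+\dots+c_iG_1+1\quad(i<L),\qquad G_{i+1}=c_1G_i+\dots+c_LG_{i+1-L}\quad(i\ge L).$$
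Every integer $m\ge0$ has a unique *legal* decomposition $m=\sum_i a_i(m)G_i$; the definition is recalled in §2. List the summands with multiplicity. The differences of consecutive indices are the *gaps* of $m$. Let $N_g$ and $N_{\ge g}$ count the gaps of length $g$ and of length at least $g$. Let $M$ be the longest gap, with $M=0$ if there is none.

Let $\lambda>1$ be the positive root of $x^L-c_1x^{L-1}-\dots-c_L$. We call the recurrence *Pisot* if all other roots have modulus less than $1$. Examples are $G_{i+1}=G_i+G_{i-2}$ and all recurrences with $c_1\ge\dots\ge c_L$ [Br]. The latter include base $b$ and the Fibonacci and Tribonacci recurrences.

### Previous results

For $m$ uniform in $[G_n,G_{n+1})$, the following is known.

- [BILMT] determines the average and individual gap measures when all $c_j\ge1$. It determines the law of $M$ when two auxiliary polynomials have no multiple roots and no roots of modulus $1$. This hypothesis already fails for Tribonacci.
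- Ben-Ari and Miller [BM] construct a Markov chain for every recurrence and derive limit theorems for additive functions and gaps from it.
- Li and Miller [LM] prove a central limit theorem for each $N_g$ when all $c_j\ge1$, with precise formulas for its mean and variance.
- Chen, Chen, Hii and Miller [CCHM] compute the average gap measure for $G_{i+1}=G_i+G_{i-p}+G_{i-p-q}$. Their treatment of small gaps requires $p<q+2$.

Along primes and polynomial values, the known results concern other statistics.

- Central limit theorems for digit sums and similar additive functions are due to Bassily and Kátai [BK] in base $b$, Drmota and Steiner [DS] for the Fibonacci numbers, and Steiner [St] for a class of Pisot recurrences.
- Drmota, Müllner and Spiegelhofer [DMS] prove a local limit theorem for the Zeckendorf digit sum of primes.
- Chang and Verwee [CV] find the law of a fixed number of lowest digits, in closely related Pisot systems with all $c_j\ge 1$ and $c_L=1$.

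The longest gap depends on rare blocks of growing length, located anywhere in the expansion. I know of no earlier limit law for it along primes or nonlinear polynomials.

### New results

Define
$$\omega_j=\sum_{s=j}^Lc_s\lambda^{j-1-s}\quad(\omega_{L+1}=0),\qquad \mu=\sum_{j}jc_j\lambda^{-j},\qquad K=\frac{\lambda(1-\lambda^{-L})}{\mu}.$$
For $f\ge1$ put
$$t_f=\lambda^{-f}\Big(K+\frac1\mu\sum_j\lambda^{1-j}(\omega_{j+f}-1)\Big),$$
where the sum is over $1\le j\le L-f$ with $c_j>0$ and $c_{j+1}=\dots=c_{j+f-1}=0$. Thus $t_f=K\lambda^{-f}$ for $f\ge L$. Finally put
$$\kappa_0=\frac1\mu\sum_{j:\,c_j>0}\lambda^{-j}(c_j-1)\Big(\frac{c_j-2}{2}+\omega_{j+1}\Big),\qquad \kappa_g=t_g-t_{g+1}\ \ (g\ge1),\qquad \kappa=\kappa_0+t_1.$$

Fix $\eta>0$ and $P\in\mathbb Z[x]$ of degree $d\ge1$ with positive leading coefficient. Fix $x_0\ge2$ such that $P>0$, $P'>0$ and $P''\ge0$ on $[x_0,\infty)$. Let $J=[X_0,X]$ with $x_0\le X_0\le(1-\eta)X$, and define $n$ by $G_n\le P(X)<G_{n+1}$. Then $\lambda^n\asymp X^d$. We consider three ways of choosing $m$.

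- **(I)** The recurrence is arbitrary, $P(x)=x$, and $m$ is a uniform integer in $J$.
- **(II)** The recurrence is Pisot, and $m=P(x)$ with $x$ a uniform integer in $J$.
- **(III)** The recurrence is Pisot, and $m=P(x)$ with $x$ a uniform prime in $J$.

Case (I) includes the sampling used in [BILMT].

**Theorem 1.** *In each of the three cases the following hold as $X\to\infty$.*

**(a) Gap measures.** *For fixed $g$, $\mathbb EN_g=\kappa_gn+O(1)$ and $\mathbb EN_{\ge0}=\kappa n+O(1)$. So the average gap measure gives $g$ the mass $\kappa_g/\kappa+O(1/n)$. For all $\varepsilon,A>0$, with probability $1-O(n^{-A})$,*
$$\sum_{g\ge0}\Big|\frac{N_g}{N_{\ge0}}-\frac{\kappa_g}{\kappa}\Big|\le\varepsilon. \tag{1}$$

**(b) Joint law.** *Fix $g,h\ge0$. Suppose that $f$ is an integer and $Kn\lambda^{-f}\to y\in(0,\infty)$ along a sequence of $X$. Then the vectors*
$$n^{-1/2}\big(N_{\ge0}-\kappa n,\ N_0-\kappa_0n,\dots,N_g-\kappa_gn\big)\quad\text{and}\quad\big(N_f,\dots,N_{f+h-1},N_{\ge f+h}\big)$$
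*converge jointly, in distribution and with all mixed moments, to independent limits.*

*The first limit is centred Gaussian, with covariance depending only on the recurrence. A coordinate has positive variance whenever its constant $\kappa$ or $\kappa_j$ is positive. The second limit has independent Poisson coordinates, with means $y(1-\lambda^{-1})\lambda^{-j}$ for $0\le j<h$, and $y\lambda^{-h}$.*

**(c) Longest gap.** *We have*
$$\sup_{f\in\mathbb Z}\big|\mathbb P(M<f)-\exp(-Kn\lambda^{-f})\big|\to0,$$
*and in case (I) the supremum is $O((\log n)^2/n)$. With $u=\log_\lambda(Kn)$,*
$$\mathbb EM=u+\frac{\gamma}{\log\lambda}-\frac12+\Psi(u)+o(1),\qquad \operatorname{Var}M=V(u)+o(1).$$
*Here $\gamma$ is Euler's constant, and $\Psi,V$ are the continuous $1$-periodic functions*
$$\Psi(u)=\sum_{k\ne0}\Gamma\Big(1-\frac{2\pi\mathrm ik}{\log\lambda}\Big)\frac{e^{2\pi\mathrm iku}}{2\pi\mathrm ik},\qquad V(u)=\operatorname{Var}\Big\lfloor u+\frac{\zeta}{\log\lambda}\Big\rfloor,$$
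*where $\mathbb P(\zeta\le t)=\exp(-e^{-t})$.*

**Theorem 2.** *Let the recurrence be arbitrary, let $P(x)=x$, and let $m$ be a uniform prime in $J$. Then (1) holds with probability $1-O(n^{-A})$, and uniformly in $h\ge1$,*
$$\mathbb P\big(|M-\log_\lambda n|>h\big)\ll\lambda^{-h/2}.$$

The main new results are cases (II) and (III) of Theorem 1, and Theorem 2. They need no unit, admissibility or finiteness hypothesis. Case (I) removes all extra hypotheses of [BILMT], by Markov chain methods like those of [BM]. For non-Pisot recurrences I do not obtain the exact limit law along primes or polynomial values.

Part (c) also corrects Theorem 1.9(2) in the February 2014 version of [BILMT], which has $0$ in place of $\Psi$ and $\pi^2/(6\log^2\lambda)$ in place of $V$. For every recurrence $\Psi$ is nonconstant, and we show that
$$\int_0^1V=\frac{\pi^2}{6\log^2\lambda}+\frac1{12}-\int_0^1\Psi^2>\frac{\pi^2}{6\log^2\lambda}. \tag{2}$$
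Such terms are familiar from coin tossing [Sch].

**Method.** As in [BK], we compare moments with those of a stationary model. The central step is Lemma 7. It approximates any function of a block of digits, pointwise, by a trigonometric polynomial of controlled size. We derive it from Barge's pure discreteness theorem [Ba] and Solomyak's overlap method [So, LMS]. Barge's theorem is also applied to these substitutions, in the unit case, in [CV].

**Notation.** We write $e(t)=e^{2\pi\mathrm it}$, and $\|t\|$ for the distance from $t$ to $\mathbb Z$. The letters $\delta$ and $C$ denote small and large positive constants. Constants may depend on the recurrence, $P$, $x_0$, $\eta$ and other fixed parameters, but $\delta$ never depends on $A$. Throughout, $b=\lceil\log^2n\rceil$.

## 2. The stationary model

Consider the automaton with states $1,\dots,L$ and the following edges. From state $j$, each digit $0\le a<c_j$ leads to state $1$. If $j<L$, the digit $c_j$ leads to state $j+1$. A word $a_i\cdots a_1$ is *legal* if it can be read from state $1$. Leading zeros are allowed. This restates the definition in [BILMT].

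Let $D_i(j)$ count the words of length $i$ readable from $j$. Then $D_i(1)=G_{i+1}$, and the lexicographic rank of a legal word is $\sum a_sG_s$. So the integers with prescribed digits above position $i$ form an interval of $D_i(j)$ integers, where $j$ is the state reached by those digits.

The adjacency matrix is primitive. We have $\omega_1=1$ and $\lambda\omega_j=c_j+\omega_{j+1}$, so its right Perron eigenvector is $(\omega_j)$. Its left Perron eigenvector is $(\lambda^{1-j})$. Hence, for some $\alpha>0$,
$$D_i(j)=\alpha\omega_j\lambda^i\big(1+O(e^{-\delta i})\big). \tag{3}$$

Give each edge $j\to j'$ the probability $\omega_{j'}/(\lambda\omega_j)$, as in [BM]. The stationary distribution is $\pi_j=\lambda^{1-j}\omega_j/\mu$. Let $\mathbb P_*$ be the law of the stationary digit sequence $(a_i)_{i\in\mathbb Z}$, read in decreasing order of $i$. A word $w$ has probability
$$\mathbb P_*(w)=\mu^{-1}\lambda^{-|w|}\sum_j\lambda^{1-j}\omega_{j\cdot w}\ll\lambda^{-|w|}. \tag{4}$$
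The sum is over the states $j$ from which $w$ is readable, and $j\cdot w$ is the resulting state.

The $s$-step transition probabilities are $\pi_{j'}(1+O(e^{-\delta s}))$. This gives the following property.

**Mixing.** Take $k$ disjoint intervals of positions, with at least $s\ge0$ positions between any two. The joint law of their digits has density $1+O_k(e^{-\delta s})$ with respect to the product of the marginal laws.

Put
$$E_i^f=\{a_i\ne0,\ a_{i-1}=\dots=a_{i-f+1}=0\}.$$
Then $\mathbb P_*(E_i^f)=t_f\asymp\lambda^{-f}$. To see this, apply (4) to the words $a0^{f-1}$ with $a\neq0$. The readable pairs $(j,a)$ have total weight $\sum\lambda^{1-j}=\lambda-\lambda^{1-L}=\mu K$. The final state is $1$, unless $a=c_j$ and $c_{j+1}=\dots=c_{j+f-1}=0$, in which case it is $j+f\le L$.

The events $E_i^f$ and $E_{i'}^f$ are disjoint if $0<|i-i'|<f$. Together with mixing, this shows that for any finite interval $I$,
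$$\operatorname{Var}_*\sum_{i\in I}1_{E_i^f}\ll|I|\lambda^{-f}. \tag{5}$$

Let $\xi_i^0=\max(a_i-1,0)$. For $g\ge1$ let $\xi_i^g$ be the indicator of $E_i^g\setminus E_i^{g+1}$. By (4), $\mathbb E_*\xi_i^g=\kappa_g$ and $\mathbb E_*a_i=\kappa$. For $1\le m<G_{n+1}$,
$$N_g=\sum_{g<i\le n}\xi_i^g,\qquad N_{\ge0}=\sum_{1\le i\le n}a_i-1. \tag{6}$$

Let $I=[2b,n-b]$ and
$$Z=n^{-1/2}\sum_{i\in I}\big(a_i-\kappa,\ \xi^0_i-\kappa_0,\dots,\xi_i^g-\kappa_g\big).$$
By the central limit theorem for finite primitive Markov chains, $Z$ converges under $\mathbb P_*$, with all moments, to a centred Gaussian vector. The covariance of the coordinates coming from $\xi$ and $\xi'$ is $\sum_{i\in\mathbb Z}\operatorname{Cov}_*(\xi_0,\xi'_i)$.

By the standard coboundary criterion, a limiting variance vanishes only if the average of the function along every closed path equals its stationary mean. Along the loop with digit $0$ at state $1$, all our functions vanish. So a positive mean forces a positive variance.

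For $f,h$ as in Theorem 1(b), put $B_{i,j}=E_i^{f+j}\setminus E_i^{f+j+1}$ for $j<h$, and $B_{i,h}=E_i^{f+h}$. Let $W_j=\sum_{i\in I}1_{B_{i,j}}$.

**Lemma 3.** *Under $\mathbb P_*$, all mixed moments of $(Z,W_0,\dots,W_h)$ converge to those of the limit in Theorem 1(b).*

*Proof.* Let $Q$ be a monomial, and consider a product of falling factorials $\prod_j(W_j)_{k_j}$ with $k=\sum k_j\ge1$. This product is a sum, over $k$-tuples of distinct positions $i_\nu\in I$, of indicators of events $B=\bigcap_\nu B_{i_\nu,j_\nu}$. Such an event is empty if two positions differ by less than $f$. Otherwise mixing, applied to the events $E^f_{i_\nu}$, gives $\mathbb P_*(B)\ll n^{-k}$.

There are $O(bn^{k-1})$ tuples in which two positions are within $10b$ of each other. By Hölder's inequality,
$$\mathbb E_*\big[|Q(Z)|1_B\big]\ll\mathbb P_*(B)^{1-1/(2k)}\ll n^{1/2-k}.$$
So these tuples contribute $o(1)$.

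For any other tuple, form $Z'$ by deleting from $Z$ the terms within distance $2b$ of some $i_\nu$. Then $|Z-Z'|\ll b/\sqrt n$, so $Z'$ has bounded moments and
$$|Q(Z)-Q(Z')|\ll bn^{-1/2}(1+|Z'|)^{\deg Q}.$$
The digits determining $Z'$ are at distance at least $b$ from those determining $B$. Mixing therefore gives, uniformly in the tuple,
$$\mathbb E_*[Q(Z)1_B]=\big(\mathbb E_*Q(Z)+o(1)\big)\prod_\nu\mathbb P_*(B_{i_\nu,j_\nu}).$$
Now $n\mathbb P_*(B_{i,j})$ tends to the stated Poisson mean $y_j$. Summing over tuples,
$$\mathbb E_*\Big[Q(Z)\prod_j(W_j)_{k_j}\Big]=\mathbb E_*Q(Z)\prod_jy_j^{k_j}+o(1).\qquad\blacksquare$$

## 3. Theorem 1 from a comparison estimate

**Proposition 4.** *In each of the cases (I)–(III), for every $k$ there is $\delta>0$ with the following property. Let $r,\ell\ge1$. For $1\le\nu\le k$, let $F_\nu$ be a $[0,1]$-valued function of at most $\ell$ consecutive digits, whose positions lie in $[r,n-r]$. Then for every $A$,*
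$$\Big|\mathbb E\prod_\nu F_\nu-\mathbb E_*\prod_\nu F_\nu\Big|\ll_{k,A}\lambda^\ell\big(e^{-\delta r}+n^{-A}\big).$$

We prove this in §§4–6. Here we deduce Theorem 1, apart from the rate in case (I).

**Runs of zeros.** The extreme digits need not follow the stationary law, so we first need a bound valid at all positions. There is $\delta_0>0$ such that, for $f\le A\log n$ and any $f$ consecutive positions in $[1,n]$,
$$\mathbb P(\text{these }f\text{ digits vanish})\ll_A e^{-\delta_0f}. \tag{7}$$
We may assume $f$ is large. Apply Proposition 4 with $k=1$ to the middle $\ell=\lfloor\varepsilon f\rfloor$ positions, with $r=\lfloor f/3\rfloor$. Choose $0<\varepsilon\le1/4$ so that $\lambda^\varepsilon\le e^{\delta/6}$. Taking the power of $n$ in the proposition large enough, and using (4), we get the bound $O_A(\lambda^{-\ell}+\lambda^\ell e^{-\delta f/3})$. This proves (7).

**Part (b).** A mixed moment of $(Z,W_0,\dots,W_h)$ is a combination of $n^{O(1)}$ expectations covered by Proposition 4. The coefficients and $k$ are bounded, $\ell=O(\log n)$, and $r=b$. So the moment differs from its stationary value by $o(1)$.

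By (6), the first vector in (b) is $Z+O(b/\sqrt n)$. The second differs from $(W_0,\dots,W_h)$ by $O(b)$. It equals $(W_0,\dots,W_h)$ unless $f-1$ consecutive zeros occur among the first or last $2b$ positions. By (7) this event has probability $O(n^{-\delta})$. Both differences therefore tend to $0$ in every $L^q$ with $q<\infty$.

Lemma 3 now gives convergence of all moments. The limit law is determined by its moments, so (b) follows. The argument for the Gaussian vector alone needs no assumption on $f$.

**Part (a).** Proposition 4 gives
$$|\mathbb E\xi_i^g-\kappa_g|\ll e^{-\delta\min(i,n-i)}+n^{-2},$$
and likewise for $a_i$. Summing in (6) gives the means.

All moments of the Gaussian vector are bounded. Hence each of $N_g/n$ and $N_{\ge0}/n$ is within any fixed distance of its limit with probability $1-O(n^{-A})$. Apply this for $g\le g_0$, where $\sum_{g>g_0}\kappa_g/\kappa<\varepsilon/4$. Both vectors compared in (1) are probability vectors, so (1) follows.

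**Part (c).** For $f\geq1$ we have $M<f$ exactly when $N_{\ge f}=0$. By (b) and a subsequence argument,
$$\mathbb P(M<f)-\exp(-Kn\lambda^{-f})\to0$$
uniformly while $Kn\lambda^{-f}$ stays in a compact subset of $(0,\infty)$. Monotonicity in $f$ extends this to all $f$.

For the moments we need tail bounds. Put $W=\sum_{i\in I}1_{E_i^f}$. If $W\ge2$, the highest occurrence begins a gap of length at least $f$. For $1\le f\le\log_\lambda n$, Proposition 4 and (5) give $\mathbb E(W-\mathbb E_*W)^2\ll n\lambda^{-f}$. Chebyshev's inequality then gives
$$\mathbb P(M<f)\le\mathbb P(W\le1)\ll\lambda^f/n. \tag{8}$$
For $\log_\lambda n\le f\le A\log n$, use a union bound, with Proposition 4 for positions in $I$ and (7) for the others:
$$\mathbb P(M\ge f)\ll_A n\lambda^{-f}+be^{-\delta_0f}\ll e^{-\delta(f-\log_\lambda n)}.$$
Since $0\le M\le n$ and $A$ is arbitrary, every moment of $M-u$ is bounded.

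The variable $M_u=\lfloor u+\zeta/\log\lambda\rfloor$ satisfies $\mathbb P(M_u<f)=\exp(-Kn\lambda^{-f})$. So each moment of $M-u$ differs by $o(1)$ from that of $M_u-u$. The formula for the mean follows from
$$\lfloor t\rfloor=t-\frac12+\sum_{k\ne0}\frac{e(kt)}{2\pi\mathrm ik}\quad(t\notin\mathbb Z),\qquad \mathbb E\zeta=\gamma,\qquad \mathbb Ee^{\mathrm it\zeta}=\Gamma(1-\mathrm it).$$
Termwise integration is valid because the partial sums are uniformly bounded.

To prove (2), take $u$ uniform in $[0,1]$ and independent of $\zeta$. The fractional part of $u+\zeta/\log\lambda$ is then uniform and independent of $\zeta$. So $M_u-u$ has variance $\pi^2/(6\log^2\lambda)+1/12$. Conditioning on $u$ shows that this variance also equals $\int V+\int\Psi^2$. Finally $\int\Psi^2<1/12$ by Parseval's identity, because $|\Gamma(1-\mathrm it)|<1$ for real $t\ne0$. $\blacksquare$

## 4. Arbitrary recurrences

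### Proposition 4 in case (I)

We prove the stronger statement
$$d_{TV}\big(\text{law of }(a_i(m))_{r\le i\le n-r},\ \mathbb P_*\big)\ll e^{-\delta r}. \tag{9}$$
Put $s=n-\lfloor r/2\rfloor$, and partition the integers into intervals according to their digits above $s$. At most two of these intervals meet $J$ without lying in it. They have total probability $O(\lambda^{s-n})$.

Condition on an interval lying in $J$, with state $j$. By (3), a word $a_s\cdots a_r$ leading from $j$ to $j'$ has conditional probability
$$\frac{D_{r-1}(j')}{D_s(j)}=\lambda^{-(s-r+1)}\frac{\omega_{j'}}{\omega_j}\big(1+O(e^{-\delta r})\big).$$
The main term is its probability for the chain started at $j$. That chain makes at least $r/2$ steps before position $n-r$, and (9) follows. $\blacksquare$

### The rate in Theorem 1(c)

Put $y=Kn\lambda^{-f}$. By monotonicity it suffices to treat $1/(\lambda n)\le y\le\lambda\log n$, so that $f\asymp\log n$. Take $r=\lceil C\log n\rceil$ with $C$ large, and let $W'=\sum_{2r\le i\le n-r}1_{E_i^f}$.

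By (3), any given $f-1$ consecutive digits in $[1,n]$ vanish with probability $O(\lambda^{-f})$. So $\{M<f\}$ and $\{W'=0\}$ differ by an event of probability $O(r\lambda^{-f})$. By (9) we may pass to $\mathbb P_*$ at a cost of $O(1/n)$.

We use the Chen–Stein bound [AGG, Theorem 1]. For a sum $W'$ of indicators $\chi_i$, with mean $y'$, it states that
$$|\mathbb P(W'=0)-e^{-y'}|\le\min(1,1/y')(b_1+b_2+b_3).$$
Here $b_1$ sums $\mathbb E\chi_i\,\mathbb E\chi_{i'}$ over neighbouring pairs, and $b_2$ sums $\mathbb E\chi_i\chi_{i'}$ over distinct neighbouring pairs. The term $b_3$ sums $\mathbb E|\mathbb E(\chi_i-\mathbb E\chi_i\mid\text{non-neighbours of }i)|$ over $i$.

Declare $i,i'$ neighbours if $|i-i'|\le r$. Disjointness and mixing give $b_1+b_2\ll nr\lambda^{-2f}$ and $b_3\ll1/n$. Also $y'=y(1+O(r/n))$. The total error is $O((1+y)r/n)=O((\log n)^2/n)$. $\blacksquare$

### Proof of Theorem 2

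The primes have density $\gg1/n$ in $J$. So the assertion about (1) follows from case (I).

Divide the integers into *cells* of $n$ consecutive integers. Let $\pi(\mathcal C)$ count the primes $p\le X$ in a cell $\mathcal C$. For $1\le k\le n$, the classical sieve bound [HR] gives
$$\#\{p\le X:\ p+k\text{ prime}\}\ll\frac{k}{\varphi(k)}\,\frac{X}{\log^2X}.$$
Summing over $k$ gives $\sum_{\mathcal C}\pi(\mathcal C)^2\ll X/n$. By Cauchy–Schwarz, a set meeting at most $\rho X/n$ cells contains a proportion $O(\sqrt\rho)$ of the primes in $J$.

If $M\ge f$, then $a_{i+1}=\dots=a_{i+f-1}=0$ for some $1\le i\le n-f$. For given $i$, the integers below $G_{n+1}$ with this property form $O(\lambda^{n-i-f})$ intervals of length $O(\lambda^i)$. So the number of cells meeting $\{M\ge f\}\cap J$ is
$$\ll\sum_{i\le n}\lambda^{n-i-f}(1+\lambda^i/n)\ll X\lambda^{-f}.$$
We may take $\rho\ll n\lambda^{-f}$, which gives the upper tail.

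For $1\le f\le\log_\lambda n$, the event $\{W\le1\}$ in (8) contains $\{M<f\}$. It depends only on digits above position $b$, so it is a union of intervals of length $\gg\lambda^b$. By (8) in case (I), it has $O(X\lambda^f/n)$ elements in $J$. We may therefore take $\rho\ll\lambda^f/n$, which gives the lower tail. $\blacksquare$

## 5. Digits as almost periodic functions

From now on the recurrence is Pisot. Its characteristic polynomial is then irreducible, because a nonconstant monic integer factor not vanishing at $\lambda$ would have a nonzero constant term of modulus less than $1$. By the *conjugates* of $z\in\mathbb Q(\lambda)$ we mean its images $z^{(2)},\dots,z^{(L)}$ under the non-identity embeddings.

### The tiling

A *tile of type $j$* is a labelled interval $[v,v+\omega_j)$. Let $\Phi$ multiply such a tile by $\lambda$ and cut the result into $c_j$ tiles of type $1$, followed by one of type $j+1$ if $j<L$. This realizes the substitution
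$$\sigma(j)=1^{c_j}(j+1)\quad(j<L),\qquad\sigma(L)=1^{c_L}.$$

Put $v(m)=\sum_ia_i(m)\lambda^{i-1}$. Let $\tau(m)$ be the tile with left endpoint $v(m)$ whose type is the state reached by reading $m$. The pieces of $\Phi\tau(m)$ correspond exactly to the ways of appending one digit to $m$. By induction, the tiles $\tau(m)$ with $m<G_{i+1}$ partition $[0,\lambda^i)$. So all the $\tau(m)$ form a tiling $\mathcal T$ of $[0,\infty)$ with $\Phi\mathcal T=\mathcal T$. The endpoints $v(m)$ lie in $\mathbb Z[\lambda]$ and have uniformly bounded conjugates.

For real $y\ge0$ and $i\in\mathbb Z$, define $a_i[y]=a_1(m)$, where $\lambda^{1-i}y\in\tau(m)$. The construction gives three facts.

- For $i\ge1$, $a_i[v(m)]=a_i(m)$.
- The digits $a_0[y],a_{-1}[y],\dots$ depend only on the type of the tile containing $y$ and on the position of $y$ within it.
- If $y$ is uniform on $\lambda^s\tau$, where $\tau\in\mathcal T$ has type $j$, then $a_s[y],a_{s-1}[y],\dots$ follow the Markov chain started at $j$.

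### Overlaps

A *return vector* is a translation carrying one tile of a tiling to another of the same type. Fix a return vector $z_0>0$ of $\mathcal T$, and put
$$\mathcal Z=\{z\in z_0\mathbb Z[\lambda]:\ \text{all conjugates of }z\text{ have modulus}\le1\}.$$
Then $\lambda\mathcal Z\subset\mathcal Z$.

An *overlap* is a pair $(\tau,\tau'-z)$ of intersecting tiles, with $\tau,\tau'\in\mathcal T$ and $z\in\mathcal Z$. It is a *coincidence* if the two tiles are equal, including their types. Its *$s$-th descendants* are the intersecting pairs from $\Phi^s\tau$ and $\Phi^s\tau'-\lambda^sz$. These are again overlaps.

The offset between the two tiles of an overlap lies in $\mathbb Z[\lambda]$, is bounded, and has bounded conjugates. So there are only finitely many overlaps up to translation.

We use two published results.

- **[Ba, Theorem 3.13].** Suppose a primitive, non-periodic substitution has Pisot inflation, is injective on initial letters, and is constant on final letters. Then its tiling flow has pure discrete spectrum.
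- **[LMS, Theorem 4.7 and Lemma A.9].** Let $T$ be a repetitive tiling of $\mathbb R$ with finite local complexity, fixed by a primitive substitution with inflation $\Lambda$. Let $\rho(z)$ be the upper density of the set of points not covered by a tile common to $T$ and $T-z$. If the tiling flow has pure discrete spectrum, then $\rho(\Lambda^kz)\to0$ for every return vector $z$.

**Lemma 5.** *Every overlap has a descendant that is a coincidence.*

*Proof.* If $L=1$, every overlap is a coincidence. Let $L\ge2$. The letter frequencies of $\sigma$ are proportional to $\lambda^{1-j}$ and $\lambda$ is irrational, so $\sigma$ is non-periodic. Each word $\sigma^L(j)$ begins with $1$ and ends with $j$. So the mirror image of $\sigma^L$ satisfies Barge's hypotheses. Reflection preserves pure discreteness.

Choose a two-letter word $j1$ occurring in $\mathcal T$. Place its two tiles on either side of $0$ and iterate $\Phi^L$. This gives a repetitive tiling $T$ of $\mathbb R$ that extends $\mathcal T$ and is fixed by $\Phi^L$.

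We have $\rho(-z)=\rho(z)$ and $\rho(z+z')\le\rho(z)+\rho(z')$. So the set of $z$ with $\rho(\lambda^{Lk}z)\to0$ is a group. It contains the return vectors $\lambda^iz_0$ for $i\ge0$, and hence all of $z_0\mathbb Z[\lambda]$.

Suppose $(\tau,\tau'-z)$ has no coincident descendant. Translates of the pair $(\tau,\tau')$ occur in $T$ with bounded gaps. The corresponding translates of $\tau\cap(\tau'-z)$ cover a set $S$ of positive lower density. No point of $\lambda^{Lk}S$ is covered by a tile common to $T$ and $T-\lambda^{Lk}z$. This contradicts $\rho(\lambda^{Lk}z)\to0$. $\blacksquare$

Call $\tau\in\mathcal T$ *$s$-stable* if, for every $z\in\mathcal Z$ such that $\tau+\lambda^sz$ meets $[0,\infty)$, the translate $\tau+\lambda^sz$ is a tile of $\mathcal T$ of the same type.

**Lemma 6.** *The union of the tiles that are not $s$-stable has upper density $O(e^{-\delta s})$.*

*Proof.* Descendants of coincidences are coincidences. By Lemma 5 and finiteness, there is $s_0$ such that every overlap has a coincidence among its $s_0$-th descendants. The intersection lengths of overlaps are bounded above and below. So every $s_0$ steps, the non-coincident proportion of the length shrinks by a fixed factor. Each overlap therefore has $O(\lambda^se^{-\delta s})$ non-coincident $s$-th descendants.

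Let $\tau_0\in\mathcal T$, and let $\tau\in\Phi^s\tau_0$ be unstable, with witness $z$. Choose $y\in\tau$ with $y+\lambda^sz\ge0$, and let $\tau_0'\in\mathcal T$ contain $\lambda^{-s}y+z$. Then $\tau$ is the first member of a non-coincident $s$-th descendant of $(\tau_0,\tau_0'-z)$.

For given $\tau_0$ there are only boundedly many possibilities for the tile $\tau_0'-z$. So $\Phi^s\tau_0$, whose length is $\asymp\lambda^s$, contains $O(\lambda^se^{-\delta s})$ unstable tiles. $\blacksquare$

### Trigonometric approximation

Say that a trigonometric polynomial $\sum_\theta q_\theta e(\theta y)$, with real frequencies, has *complexity at most $U$* if $\sum|q_\theta|\le U$ and every nonzero frequency satisfies $U^{-1}\le|\theta|\le U$.

**Lemma 7.** *There are $C,\delta>0$ with the following property. Let $\ell,s\ge1$ be integers, and let $F:[0,\infty)\to[0,1]$ be a function of $a_0[y],\dots,a_{1-\ell}[y]$. Then there are real trigonometric polynomials $Q,R$ of complexity at most $e^{Cs}$ such that*
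$$0\le Q(y)\le1,\qquad |F(y)-Q(y)|\le R(y)\qquad\text{for every }y\ge0,$$
*and the constant term of $R$ is $O(\lambda^\ell e^{-\delta s})$.*

*Proof.* **Step 1: a Bohr set of almost periods.** Let $\beta_1,\dots,\beta_L$ be the basis of $\mathbb Q(\lambda)$ dual to $z_0,z_0\lambda,\dots,z_0\lambda^{L-1}$ under the trace form. Suppose that $t\in\mathbb R$ and $|\beta_jt-k_j|\le\varepsilon$ for integers $k_j$. Put $z=\sum_jk_jz_0\lambda^{j-1}$. Then $\operatorname{Tr}(\beta_jz)=k_j$, so
$$\Big|\beta_j(z-t)+\sum_{i=2}^L\beta_j^{(i)}z^{(i)}\Big|\le\varepsilon\qquad(1\le j\le L).$$
The matrix of this system is invertible. Hence $|z-t|$ and all $|z^{(i)}|$ are at most $C_1\varepsilon$, for a constant $C_1\ge1$.

Define
$$\mathcal B=\Big\{t\in\mathbb R:\ \|\beta_j\lambda^{-s}t\|\le\frac{\lambda^{-2s}}{2C_1}\ \text{ for all }j\Big\}.$$
This set is symmetric and contains $0$. The preceding calculation gives
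$$\mathcal B+\mathcal B\subset\lambda^s\mathcal Z+[-\lambda^{-s},\lambda^{-s}]. \tag{10}$$

Let $\mathcal D\subset[0,\infty)$ consist of the unstable tiles and of all points within $\lambda^{-s}$ of an endpoint of $\lambda^{-\ell}\mathcal T$. By Lemma 6, its upper density is $O(e^{-\delta s}+\lambda^{\ell-s})$.

Let $t\ge0$ lie outside $\mathcal D$. A shift of size at most $\lambda^{-s}$ keeps $t$ in the same interval of $\lambda^{-\ell}\mathcal T$, and so preserves $F$. A further shift by $\lambda^sz$ with $z\in\mathcal Z$, landing in $[0,\infty)$, preserves $F$ by stability. By (10),
$$F\text{ is constant on }(t+\mathcal B+\mathcal B)\cap[0,\infty). \tag{11}$$

**Step 2: smoothing.** Put $H=\lceil\lambda^{3s}\rceil$, and form the product of Fejér kernels
$$\mathcal K(t)=\prod_{j=1}^L\ \sum_{|h|<H}\Big(1-\frac{|h|}H\Big)e(h\beta_j\lambda^{-s}t)\ \ge0.$$
Its coefficients are nonnegative and sum to $H^L$. Its frequencies are $\lambda^{-s}\sum h_j\beta_j$. For a nonzero vector $(h_j)$, taking the field norm gives
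$$H^{1-L}\ll\Big|\sum h_j\beta_j\Big|\ll H.$$
So $\mathcal K$ has complexity $e^{O(s)}$ and mean value $1$.

The $\beta_j$ are linearly independent over $\mathbb Q$. By the Kronecker–Weyl theorem, $\mathcal K1_{\mathbb R\setminus\mathcal B}$ has a mean value $\varepsilon_s$. The Fejér kernel has mass $O(1/(H\varepsilon))$ on $\{\|t\|>\varepsilon\}$, so $\varepsilon_s\ll\lambda^{-s}$.

For $\phi=F$ and $\phi=1_{\mathcal D}$ define
$$S\phi(y)=\lim_{U\to\infty}\frac1U\int_0^U\phi(t)\mathcal K(t-y)\,dt.$$
The limit is taken along a sequence on which the finitely many Fourier coefficients involved converge. Then $S\phi$ is a trigonometric polynomial with values in $[0,1]$. Its coefficients are bounded in modulus by those of $\mathcal K$. The constant term of $S1_{\mathcal D}$ is at most the upper density of $\mathcal D$.

**Step 3: the pointwise bound.** Set $Q=SF$ and $R=S1_{\mathcal D}+\varepsilon_s$, and fix $y\ge0$.

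If $F$ is constant on $(y+\mathcal B)\cap[0,\infty)$, then $|F(y)-Q(y)|\le\varepsilon_s\le R(y)$.

Otherwise every $t\in(y+\mathcal B)\cap[0,\infty)$ lies in $\mathcal D$. This follows from (11), because $y+\mathcal B\subset t+\mathcal B+\mathcal B$. Hence $S1_{\mathcal D}(y)\ge1-\varepsilon_s$, and so $R(y)\ge1\ge|F(y)-Q(y)|$. $\blacksquare$

## 6. Proposition 4 in cases (II) and (III)

Let $t$ be a real random variable on $J$, with density proportional to $1$ in case (II) and to $1/\log t$ in case (III). Put
$$Y=v(m),\qquad Y'=P(t)/\alpha.$$
The digits of $m$ are the $a_i[Y]$. The Pisot hypothesis gives $G_i=\alpha\lambda^{i-1}+O(e^{-\delta i})$, so
$$Y=m/\alpha+O(1). \tag{12}$$

### The continuous variable

Let $X^{-1/2}\le\varepsilon\le1$. The event $t<\varepsilon X$ has probability $O(\varepsilon)$. The remaining part of the law of $Y'$ has a density that is monotone on its supporting interval and bounded by $O(\varepsilon^{1-d}X^{-d})$. Its total variation as a function on $\mathbb R$ obeys the same bound.

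Integration by parts gives $|\mathbb Ee(\theta Y')|\ll\varepsilon+\varepsilon^{1-d}X^{-d}/|\theta|$. Optimizing $\varepsilon$, we get
$$|\mathbb Ee(\theta Y')|\ll(\lambda^n|\theta|)^{-1/d}+X^{-1/2}. \tag{13}$$

Now let $r\le n/2$, $s=n-\lfloor r/2\rfloor$ and $\varepsilon=\lambda^{(s-n)/d}\gg X^{-1/4}$. Replace the density above by its averages over the intervals of $\lambda^s\mathcal T$. This changes it in $L^1$ by $O(\lambda^s\varepsilon^{1-d}X^{-d})=O(\varepsilon)$. So the law of $Y'$ is within $O(\varepsilon)$ of a mixture of uniform laws on such intervals. Under each of these, the digits from position $s$ downward follow the Markov chain. Therefore
$$d_{TV}\big(\text{law of }(a_i[Y'])_{r\le i\le n-r},\ \mathbb P_*\big)\ll e^{-\delta r}. \tag{14}$$

### Exponential sums

**Lemma 8.** *For every $A$ and all real $\theta$,*
$$|\mathbb Ee(\theta Y)-\mathbb Ee(\theta Y')|\ll_A|\theta|^{1/(2d)}+n^{-A}.$$

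*Proof.* By (12) and rescaling, it suffices to prove this bound for $\mathcal S(\theta)-\mathcal I(\theta)$ with $|\theta|\le1/2$, where
$$\mathcal S(\theta)=\mathbb Ee(\theta P(x)),\qquad \mathcal I(\theta)=\mathbb Ee(\theta P(t)).$$
Call $\theta$ *major* if $\theta=a/q+\beta$ with $(a,q)=1$, $1\le q\le n^B$ and $|\beta|\le n^BX^{-d}$. Recall that $n\asymp\log X$. We use three classical facts.

1. If $B$ is large enough in terms of $A$, then $\mathcal S(\theta)\ll n^{-A}$ unless $\theta$ is major. This is Weyl's estimate for integers (see [GT, Proposition 4.3]) and the Vinogradov–Hua estimate for primes [Hua, Theorem 10].

2. For major $\theta$, we have $\mathcal S(\theta)=\mathfrak s(a,q)\mathcal I(\beta)+O(n^{-A})$. Here $\mathfrak s(a,q)$ is the mean of $e(aP(w)/q)$ over all residues $w\bmod q$ in case (II), and over reduced residues in case (III). This follows by splitting into residue classes and partial summation, using the Siegel–Walfisz theorem in case (III).

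3. We have $\mathfrak s(a,q)\ll_{P,\varepsilon}q^{-1/d+\varepsilon}$. For complete sums this is Hua's bound [Hua, Theorem 1]. The reduced case follows by Möbius inversion: for $k\mid q$, Hua's bound applied to $aP(kw)$ shows that the multiples of $k$ contribute $O(k^{-1}q^{1+\varepsilon}(q/k^d)^{-1/d})=O(q^{1-1/d+\varepsilon})$ to the unnormalized sum.

Take also $B\ge dA$. If $\theta$ is not major, then $|\theta|>n^BX^{-d}$. Both $\mathcal S(\theta)$ and $\mathcal I(\theta)$ are then $O(n^{-A})$, by fact 1 and (13).

If $\theta$ is major with $a=0$, then $q=1$ and fact 2 gives the result.

If $\theta$ is major with $a\ne0$, then $|\theta|\ge1/(2q)$. Facts 2 and 3 give $\mathcal S(\theta)\ll|\theta|^{1/(2d)}+n^{-A}$, and (13) gives $\mathcal I(\theta)\ll n^{-A}$. $\blacksquare$

### End of the proof

Let $i_\nu\in[r,n-r]$ be the highest position in the block of $F_\nu$. As a function of the real variable $y$, $F_\nu$ depends only on
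$$a_0[\lambda^{-i_\nu}y],\ \dots,\ a_{1-\ell}[\lambda^{-i_\nu}y].$$
Apply Lemma 7 with a parameter $s$ to be chosen. Let $Q_\nu(y)$ and $R_\nu(y)$ be the resulting polynomials evaluated at $\lambda^{-i_\nu}y$. On $[0,\infty)$,
$$\Big|\prod_\nu F_\nu-\prod_\nu Q_\nu\Big|\le\sum_\nu R_\nu.$$

For a large constant $A'$, put
$$\Delta=e^{C(k+1)s}\big(\lambda^{-r/(2d)}+n^{-A'}\big).$$
Each of $\prod Q_\nu$ and $R_1,\dots,R_k$ has absolute coefficient sum at most $e^{Cks}$, and frequencies of modulus at most $ke^{Cs}\lambda^{-r}$. By Lemma 8, its expectations at $Y$ and at $Y'$ differ by $O(\Delta)$.

The nonzero frequencies of $R_\nu$ have modulus at least $e^{-Cs}\lambda^{r-n}$. So (13) gives
$$\mathbb ER_\nu(Y')\ll\lambda^\ell e^{-\delta s}+\Delta.$$
Combining these estimates,
$$\Big|\mathbb E\prod_\nu F_\nu(Y)-\mathbb E\prod_\nu F_\nu(Y')\Big|\ll\lambda^\ell e^{-\delta s}+\Delta.$$

With $C,\delta$ as in Lemma 7, choose
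$$s=1+\Big\lfloor\min\Big(\frac{r\log\lambda}{4dC(k+1)},\ \frac{A\log n}{\delta}\Big)\Big\rfloor,\qquad A'=A+\frac{C(k+1)A}{\delta}.$$
The right side becomes $O(\lambda^\ell(e^{-\delta'r}+n^{-A}))$, with $\delta'>0$ independent of $A$. Finally, (14) replaces the expectation at $Y'$ by $\mathbb E_*$. This proves Proposition 4 and completes the proof of Theorem 1. $\blacksquare$
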